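\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HF}{\widehat{\operatorname{HF}}}
\newcommand{\HFK}{\widehat{\operatorname{HFK}}}
\newcommand{\cut}{\mathbin{\backslash\!\backslash}}
\DeclareMathOperator{\CFK}{CFK}
\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}

\begin{document}

\title{Splicing knot complements and zero-surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hedden and Levine that a splice of nontrivial knots in L-space homology spheres is not an L-space. We compare the top knot Floer group of one curve on the splicing torus with the Floer homology of its zero-surgery. The comparison gives a sharp rank inequality for splices of knots in arbitrary homology spheres, and it makes no use of bordered Floer homology.
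\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer homology $\HF(Y)$ of an integer homology sphere $Y$ is a vector space of odd dimension over $\F=\Z/2\Z$, and $Y$ is an \emph{L-space} when that dimension is one. Ozsv\'ath and Szab\'o conjectured that $S^3$ and the Poincar\'e sphere are the only irreducible examples \cite{OSzLectures}. Their conjecture predicts in particular that an incompressible torus forces the dimension to be larger.

Tori in homology spheres arise from the following construction. For $i=1,2$, let $K_i$ be a knot in a homology sphere $Y_i$, with exterior $X_i$, meridian $\mu_i$, and Seifert longitude $\lambda_i$. The \emph{splice} $Y(K_1,K_2)$ is the homology sphere $X_1\cup X_2$, where the gluing map reverses orientation and matches $\lambda_1$ with $\mu_2$ and $\mu_1$ with $\lambda_2$. The common boundary is incompressible exactly when both knots are \emph{nontrivial}, that is, of positive genus. Our aim is to give a simple proof of the following theorem.

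\begin{thm}[Hedden--Levine \cite{HeddenLevine}] \label{thm:main}
If $K_1\subset Y_1$ and $K_2\subset Y_2$ are nontrivial knots in L-space homology spheres, then $\dim \HF(Y(K_1,K_2))>1$.
\end{thm}

The argument proves more with no extra work.

\begin{thm} \label{thm:bound}
Let $K_1\subset Y_1$ and $K_2\subset Y_2$ be knots in arbitrary homology spheres, with $K_1$ nontrivial. Then
\[
\dim \HF(Y(K_1,K_2)) \ge 1+2\dim \HFK(Y_1,K_1,g(K_1))\cdot\bigl(\dim\HFK(Y_2,K_2)-\dim\HF(Y_2)\bigr).
\]
\end{thm}

\noindent It follows that Theorem \ref{thm:main} needs only one of $Y_1$ and $Y_2$ to be an L-space. Equality holds in Theorem \ref{thm:bound} for the splice of a trefoil with the figure-eight knot; see Section \ref{sec:examples}.

The idea is to regard the curve $\lambda_1=\mu_2$ as a knot $J$ in the splice $Y$. It bounds a surface of genus $g=g(K_1)$ in $X_1$. We make three observations.
\begin{enumerate}
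\item For a knot in an L-space homology sphere, the Floer homology of the zero-surgery determines the dimension of the top knot Floer group (Lemma \ref{lem:top}).
\item Zero-surgery on $J$ is the connected sum of $Y_2$ with zero-surgery on $K_1$ (Lemma \ref{lem:surgery}).
\item The dimension of $\HFK(Y,J,g)$ is at least $\dim\HFK(Y_2,K_2)$ times that of $\HFK(Y_1,K_1,g)$ (Lemma \ref{lem:sutured}).
\end{enumerate}
If $Y_1$, $Y_2$, and $Y$ were all L-spaces, then by (1) and (2) the top groups of $J$ and $K_1$ would have the same positive dimension. By (3), the first is at least three times as large as the second.

We rely on two standard tools, the zero-surgery formula of Ozsv\'ath and Szab\'o and the surface decomposition theorem of Juh\'asz. Both are stated in Section \ref{sec:background}, and neither concerns gluing along tori.

Theorem \ref{thm:main} has several earlier proofs. Hedden and Levine pair the bordered Floer invariants of $X_1$ and $X_2$, and use simplified bases to find generators that survive in homology; Hanselman \cite{Hanselman} extended their analysis to other framings. Eftekhary \cite{EftekharySplicing, EftekharyTori} removed the hypotheses on $Y_1$ and $Y_2$ by means of a splicing formula. Hanselman, Rasmussen, and Watson \cite{HRW} did so by interpreting bordered invariants as immersed curves, and obtained the lower bound $5$.

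The closest work to ours is that of Baldwin and Sivek \cite{BaldwinSivek}. They prove the instanton analogue of Theorem \ref{thm:main} without any bordered theory, and note that their method adapts to Heegaard Floer homology. They compute an extremal summand for a second gluing of $X_1$ and $X_2$, in which the longitudes are matched, and follow it through several commutative diagrams of surgery triangles, with cases depending on the invariants $\nu^\sharp(K_i)$. Observation (2) is well known and appears in their diagrams. The proof below replaces the diagram chase by a dimension count and has no cases.

Observation (1) is essentially due to Ozsv\'ath and Szab\'o \cite[Corollary 4.5]{OSzKnot}, and to Ai and Ni \cite{AiNi} in genus one. Lemma \ref{lem:top} is a version of it with an error term, in the spirit of the rank arguments in \cite{HomLidman, NiPropertyG}. The proof of (3) uses horizontal and product decompositions, which were applied to knot Floer homology by Ni \cite{NiFibred} and Juh\'asz \cite{JuhaszDecomp}. What we add is the comparison of (2) with (3) and the inequality that results.

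\section{Knot Floer homology and sutured Floer homology} \label{sec:background}

Throughout this section, $K$ is a knot in an arbitrary homology sphere $Z$. Coefficients are in $\F$ unless we say otherwise.

\subsection{The knot Floer complex}

Let $C=\CFK^\infty(Z,K)$ be the doubly filtered complex of \cite{OSzKnot, RasmussenThesis}. We use a reduced model for it. Thus
\[
C=\bigoplus_{i,j\in\Z}C(i,j), \qquad C(i,j)\cong \HFK(Z,K,j-i), \qquad \partial=\sum_{k,l\ge0}\partial_{k,l},
\]
where $\partial_{k,l}$ maps $C(i,j)$ to $C(i-k,j-l)$ and $\partial_{0,0}=0$. The chain isomorphism $U$ takes $C(i,j)$ to $C(i-1,j-1)$. Interchanging $i$ and $j$ preserves the filtered chain homotopy type of $C$ \cite[Section 3.5]{OSzKnot}.

The subquotient $B=C\{i=0\}$ has homology $\HF(Z)$, whose Euler characteristic is $1$ \cite[Proposition 5.1]{OSzProperties}. Hence $\dim\HF(Z)$ and $\dim\HFK(Z,K)$ are both odd. The group $\HFK(Z,K,s)$ vanishes for $|s|>g(K)$ and is nonzero for $s=g(K)$; see \cite{OSzGenus} and \cite[Section 1]{JuhaszDecomp}. By symmetry and parity, a nontrivial knot therefore satisfies
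\begin{equation} \label{eq:three}
\dim\HFK(Z,K)\ge 2\dim\HFK(Z,K,g(K))+1\ge 3.
\end{equation}

For $s\in\Z$, let $A_s=C\{\max(i,j-s)=0\}$. There are chain maps $v_s,h_s\colon A_s\to B$. The map $v_s$ is the projection onto $C\{i=0,\,j\le s\}$ followed by inclusion. The map $h_s$ is the projection onto $C\{i\le0,\,j=s\}$, followed by inclusion in $C\{j=s\}$, by $U^s$, and by a chain homotopy equivalence $C\{j=0\}\to B$.

Let $N_K$ be the zero-surgery on $K$. Let $\mathfrak t_s$ be the $\mathrm{Spin}^c$ structure on $N_K$ whose first Chern class evaluates to $2s$ on a capped-off Seifert surface. We take twisted coefficients in the fraction field $\Lambda=\F(t)$ of the group ring $\F[H^1(N_K;\Z)]=\F[t,t^{-1}]$, and set
\[
z_s(K)=\dim_\Lambda \HF(N_K,\mathfrak t_s;\Lambda).
\]

\begin{theorem}[Ozsv\'ath--Szab\'o {\cite[Section 4.8]{OSzInteger}}] \label{thm:cone}
The group $\HF(N_K,\mathfrak t_s;\Lambda)$ is isomorphic to the homology of the mapping cone of
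\[
v_s+t\,h_s\colon A_s\otimes\Lambda\to B\otimes\Lambda.
\]
Likewise, the untwisted group $\HF(N_K,\mathfrak t_s)$ is isomorphic to $H_*(\Cone(v_s+h_s))$.
\end{theorem}

\noindent This form of the statement is recorded in \cite[Theorems 2.1 and 2.2]{HomLidman} with coefficients in $\F[t,t^{-1}]$, over which $\Lambda$ is flat. See also \cite[Section 2]{LevineRuberman}.

\subsection{Invariants of sutured manifolds}

Juh\'asz \cite{JuhaszSutured} assigns a vector space $\SFH(M,\gamma)$ to each balanced sutured manifold. Here $\gamma$ is a union of annuli that divides the rest of $\partial M$ into two surfaces $R_+$ and $R_-$. By its definition, $\SFH$ takes disjoint unions to tensor products. If $F$ is a Seifert surface for $K$, we write $Z\cut F$ for the complement of the interior of $F\times[-1,1]$, with $\gamma=\partial F\times[-1,1]$. Decomposing surfaces are as in \cite[Definition 3.1]{Gabai}.

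\begin{theorem}[Juh\'asz] \label{thm:juhasz}
Sutured Floer homology has the following properties.
\begin{enumerate}
\item[(a)] The exterior of $K$ with two meridional sutures has $\SFH\cong\HFK(Z,K)$ \cite[Proposition 9.2]{JuhaszSutured}.
\item[(b)] For any Seifert surface $F$, we have $\SFH(Z\cut F)\cong\HFK(Z,K,g(F))$ \cite[Theorem 1.5]{JuhaszDecomp}.
\item[(c)] Let $(M',\gamma')$ be the result of decomposing a balanced sutured manifold $(M,\gamma)$ along a connected surface $S$ with nonempty boundary. Suppose that each of $R_+$ and $R_-$ contains at most one closed component of $\partial S$, and that any such component is nonzero in $H_1(R_\pm;\Z)$. Then $\dim\SFH(M',\gamma')\le\dim\SFH(M,\gamma)$. This is a special case of \cite[Theorem 1.3]{JuhaszDecomp}.
\end{enumerate}
\end{theorem}

\subsection{Estimating the top group from the zero-surgery}

\begin{lemma} \label{lem:top}
If $K\subset Z$ has a Seifert surface of genus $g\ge1$, then
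\[
0\le 2\dim\HFK(Z,K,g)-z_{g-1}(K)\le\dim\HF(Z)-1.
\]
\end{lemma}

\begin{proof}
Write $A$, $v$, $h$ for $A_{g-1}$, $v_{g-1}$, $h_{g-1}$, and put
\[
a=\dim H_*(A),\qquad d=\dim\HF(Z),\qquad p=\rank v_*,\qquad q=\rank_\Lambda(v_*+t\,h_*).
\]
Theorem \ref{thm:cone} gives $z_{g-1}(K)=a+d-2q$. We claim that
\begin{equation} \label{eq:conev}
2\dim\HFK(Z,K,g)=\dim H_*(\Cone(v))=a+d-2p.
\end{equation}
Only the first equality needs proof. Since $C(i,j)=0$ for $j-i>g$, the chain map $v$ has
\[
\ker v=C(-1,g-1) \quad\text{and}\quad \coker v=C(0,g).
\]
Each is a copy of $\HFK(Z,K,g)$ with zero differential. They form an exact triangle with $H_*(\Cone(v))$. The connecting map takes $x\in C(0,g)$, regards its boundary in $B$ as an element of $A$, and applies the differential of $A$. Since $\partial$ does not increase $j$, the result is $\partial_{1,0}\partial_{0,1}x$. This equals $\partial_{0,1}\partial_{1,0}x$ because $\partial^2=0$, and so it vanishes because $\partial_{1,0}x\in C(-1,g)=0$. This proves \eqref{eq:conev}, and it remains to show that $0\le 2(q-p)\le d-1$.

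A nonzero $p\times p$ minor of $v_*$ is the constant term of the corresponding minor of $v_*+t\,h_*$. Hence $q\ge p$.

For the other inequality, note that if $s<s'$, then the image $C\{i=0,\,j\le s\}$ of $v_s$ is a subcomplex of $A_{s'}$ on which $v_{s'}$ is the inclusion. Thus $v_s$ factors through $v_{s'}$. Interchanging $i$ and $j$ shows that $\rank h_*=\rank (v_{1-g})_*$, and this is at most $p$ because $1-g\le g-1$. Hence $q\le 2p$, and so $2(q-p)\le q\le d$. Since $d$ is odd, $2(q-p)\le d-1$.
\end{proof}

\section{Splicing knot complements} \label{sec:splicing}

Let $K_1\subset Y_1$ and $K_2\subset Y_2$ be knots in homology spheres, with $g=g(K_1)\ge1$, and write $Y=Y(K_1,K_2)=X_1\cup_T X_2$. Fix a genus $g$ Seifert surface $F$ for $K_1$, properly embedded in $X_1$. Its boundary is a knot $J\subset Y$ that lies on the torus $T$ with slope $\lambda_1=\mu_2$, and $F$ is also a Seifert surface for $J$. We study the two quantities that Lemma \ref{lem:top} compares for this knot.

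\begin{lemma} \label{lem:surgery}
We have $N_J\cong N_{K_1}\# Y_2$ and $z_{g-1}(J)=z_{g-1}(K_1)\cdot\dim\HF(Y_2)$.
\end{lemma}

\begin{proof}
A pushoff of $J$ in $T$ is disjoint from $F$, so $T$ induces the Seifert framing. The part of $T$ outside a neighborhood of $J$ is thus an annulus which, together with two meridian disks of the surgery solid torus, forms a sphere in $N_J$. These disks cut the solid torus into two $2$-handles, one attached to $X_1$ along $\lambda_1$ and the other to $X_2$ along $\mu_2$. The two sides of the sphere are therefore punctured copies of $N_{K_1}$ and $Y_2$, and the first contains the capped-off surface $F$.

The second statement is the K\"unneth formula \cite[Proposition 6.1]{OSzProperties}. Its proof applies with twisted coefficients: joining Heegaard diagrams at their basepoints gives the tensor product of the two complexes, and only the first factor is twisted, since $H^1(Y_2;\Z)=0$.
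\end{proof}

Thus $N_J$ does not depend on the knot $K_2$. The complement of $F$, in contrast, contains all of $X_2$.

\begin{lemma} \label{lem:sutured}
We have $\dim\HFK(Y,J,g)\ge\dim\HFK(Y_1,K_1,g)\cdot\dim\HFK(Y_2,K_2)$.
\end{lemma}

\begin{proof}
Choose a product neighborhood $F\times[-1,1]\subset X_1$ that meets $T$ in the annulus $\gamma=\partial F\times[-1,1]$. Let $M_1$ be the closure of its complement in $X_1$, and let $\gamma_1$ be the annulus complementary to $\gamma$ in $T$. Then
\[
Y_1\cut F\cong(M_1,\gamma_1) \quad\text{and}\quad Y\cut F=(M_1\cup_{\gamma_1}X_2,\ \gamma).
\]
In both of these, $R_+$ and $R_-$ are the two components of $F\times\{\pm1\}$. We decompose $Y\cut F$ in three steps.

First, the surface $R_+\cup\gamma_1\subset\partial M_1$ is a copy of $F$. Push its interior into $M_1$ to obtain a surface $S$, oriented so that $\partial S=\partial R_-$. It cuts $M_1$ into a copy of $M_1$ and a product $F\times I$, where
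\[
F\times\{0\}=S,\qquad F\times\{1\}=R_+,\qquad \partial F\times I=\gamma_1.
\]
After $\gamma$ is widened slightly, $\partial S$ is a core curve of $\gamma$, and $S$ is a decomposing surface disjoint from $R_\pm$. Decomposing along $S$ gives
\[
(M_1,\gamma_1)\ \sqcup\ \bigl((F\times I)\cup_{\gamma_1}X_2,\ \gamma\bigr).
\]

Second, since $g\ge1$, there is a nonseparating simple closed curve $c$ in the interior of $F$. Decompose the second component along the annulus $c\times I$, whose boundary curves are nonzero in $H_1(R_\pm;\Z)$. This replaces $F$ by a connected surface $F'$ with two further boundary circles $c'$ and $c''$, and adds $(c'\cup c'')\times I$ to the sutures.

Third, choose $2g-1$ disjoint arcs in $F'$, with endpoints on $c'\cup c''$, that cut $F'$ down to a collar of $\partial F$. Decompose along the disks $e\times I$, for each such arc $e$ in turn. What remains of the second component is $X_2$ with a collar attached along $\gamma_1$. It has two sutures, namely $\gamma$ and a parallel copy of $\gamma_1$, and their slope is $\mu_2$.

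We have arrived at the disjoint union of $Y_1\cut F$ and the exterior of $K_2$ with two meridional sutures. Every decomposition satisfied the hypothesis of Theorem \ref{thm:juhasz}(c), so none increased the dimension of $\SFH$. Parts (a) and (b) of that theorem now give the lemma.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:bound}]
Put $r_i=\dim\HFK(Y_i,K_i,g(K_i))\ge1$. We apply the upper bound of Lemma \ref{lem:top} to $J$, then Lemmas \ref{lem:surgery} and \ref{lem:sutured}, and then the lower bound of Lemma \ref{lem:top} to $K_1$:
\begin{align*}
\dim\HF(Y)-1 &\ge 2\dim\HFK(Y,J,g)-z_{g-1}(J)\\
&\ge 2r_1\dim\HFK(Y_2,K_2)-z_{g-1}(K_1)\dim\HF(Y_2)\\
&\ge 2r_1\bigl(\dim\HFK(Y_2,K_2)-\dim\HF(Y_2)\bigr).
\end{align*}
This is Theorem \ref{thm:bound}. If $Y_2$ is an L-space and $K_2$ is nontrivial, then \eqref{eq:three} gives
\begin{equation} \label{eq:five}
\dim\HF(Y)\ge 1+4r_1r_2\ge5,
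\end{equation}
which proves Theorem \ref{thm:main}.
\end{proof}

The bound \eqref{eq:five} improves the bound $2r_1r_2$ of \cite{HeddenLevine} and is the Heegaard Floer counterpart of the one in \cite[Theorem 1.1]{BaldwinSivek}.

\begin{remark}
Theorem \ref{thm:main} alone does not require twisted coefficients. If $z_s$ is defined with ordinary coefficients, the only step that is lost is the inequality $q\ge p$ in Lemma \ref{lem:top}, which we used only for $K_1$. When $Y_1$ is an L-space we have $p\le1$, and so $z_{g-1}(K_1)\le 2r_1+2$. Under the hypotheses of Theorem \ref{thm:main}, the computation above then gives $\dim\HF(Y)-1\ge 6r_1-(2r_1+2)\ge2$.
\end{remark}

\section{Examples} \label{sec:examples}

Suppose that $K_1$ is a nontrivial fibered knot and that $K_2$ is a nontrivial knot in $S^3$. Then $N_J\cong N_{K_1}$ fibers over the circle. The knot $J$ is not fibered, since its top knot Floer group has dimension at least three. In this case, the fact that $Y$ is not an L-space reflects a theorem of Ni \cite[Corollary 1.4]{NiFibred} and Ai--Ni \cite{AiNi}: a null-homologous knot in an L-space is fibered if its zero-surgery is.

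For a splice of two trefoils, Theorem \ref{thm:bound} gives the lower bound $5$. The actual dimension is $7$ or $9$, according to whether the trefoils have the same or opposite handedness \cite[Section 4]{HeddenLevine}.

Now let $K_1$ be the right-handed trefoil and $K_2$ the figure-eight knot. Since $\dim\HFK(S^3,K_2)=5$, Theorem \ref{thm:bound} gives the lower bound $9$. The splice is $+1$ surgery on the untwisted positive Whitehead double $D$ of $K_2$, and $\dim\HFK(S^3,D,1)=4$ by \cite[Theorem 1.2]{HeddenWhitehead}. Because $D$ has genus one, the Floer homology of this surgery is $H_*(A_0)$ \cite{OSzInteger}. Applied to $D$, equation \eqref{eq:conev} reads $8=a+1-2p$ with $p\le1$, so $a\le9$. Hence $\dim\HF(Y(K_1,K_2))=9$, and Theorem \ref{thm:bound} is sharp.

\section{Future directions}

For nontrivial knots in arbitrary homology spheres, Theorem \ref{thm:bound} can be applied in either order. It shows that the splice is not an L-space, except possibly when $\dim\HFK(Y_i,K_i)=\dim\HF(Y_i)$ for both $i=1$ and $i=2$. That case is covered by \cite{EftekharyTori, HRW}, but our inequality says nothing about it. A direct argument for it would give a proof, free of torus gluing formulas, that no toroidal homology sphere is an L-space.

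The decompositions in Lemma \ref{lem:sutured} are also available in sutured instanton homology \cite{KMExcision}. It is natural to ask whether Lemma \ref{lem:top} and Theorem \ref{thm:bound} have analogues for framed instanton homology.

\end{document}
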